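\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bk}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A Curie-Weiss model with dissipation and noise:\\ phase diagram and coherence time of the oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the phase diagram of the dissipative Curie-Weiss model of Dai Pra, Fischer and Regoli for every intensity of the noise and every initial law. Up to an explicit critical inverse temperature all macroscopic solutions converge to equilibrium. Beyond it, all of them outside a set of codimension two approach a unique periodic solution. The system of $N$ spins has the same phase diagram. In the oscillating regime its phase diffuses on the time scale $N$, and propagation of chaos holds precisely up to times $o(N)$.
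\end{abstract}

\section{Introduction}

A large population of interacting units can oscillate although no unit has a rhythm of its own. One mechanism for this is \emph{dissipation}: the field through which the units interact is fed by their activity and decays in time. Dai Pra, Fischer and Regoli \cite{DFR} isolated this mechanism in a mean-field spin system. Each spin has its own field, which responds to changes of the magnetization with strength $\beta$, decays at rate $\alpha$, and is perturbed by a Brownian noise of intensity $\sigma$.

Their main result \cite[Theorem 3.1]{DFR} concerns the case where $\sigma=0$ and all fields are initially equal. The macroscopic equation is then a planar Li\'enard system. It has a globally attracting fixed point for $\beta\le 1+\alpha/2$ and a unique attracting cycle for $\beta>1+\alpha/2$. For $\sigma>0$ the macroscopic equation is a nonlinear Fokker-Planck system. The simulations in \cite{DFR} suggest that the oscillations survive a weak noise and are destroyed by a strong one, and the analysis is left open there.

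The later work on this spin system that we know of keeps $\sigma=0$. Critical fluctuations are studied in \cite{DT}, and moderate deviations for more general rates in \cite{CK}. Collet and Formentin \cite{CF} add a static binary random field, and show that it can make a stable fixed point coexist with a stable cycle. A related system of diffusions is treated in \cite{AT}, where a Gaussian structure reduces the macroscopic dynamics to finitely many ordinary differential equations.

Our first aim is to settle the case $\sigma>0$. We show that the transition takes place at
\begin{equation}\label{betac}
\beta_c=\frac{1+\alpha/2}{\E\big[\cosh^{-2}\big(\sigma Z/\sqrt{2\alpha}\,\big)\big]},\qquad Z\sim N(0,1),
\end{equation}
and we find the long-time behavior of every solution. The starting point is that the magnetization obeys an exact planar equation, in which the infinite-dimensional part of the system enters only through a freely evolving Ornstein-Uhlenbeck law. As in \cite{CF}, the nonlinearity is an average of translates of $\tanh$. Here the average is asymptotically Gaussian, and this rules out coexistence.

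Our second aim is to describe the finite system, on which the mean-field limit of \cite{DFR} gives information only for bounded times. Diffusion of the phase on the time scale $N$ is known for plane rotators \cite{BGP}, and there is an analogous result for limit cycles under small Brownian noise \cite{GPS}. The closest result is that of Lu\c con and Poquet \cite{LP}, for linearly coupled diffusions with a small nonlinearity, started near a periodic solution. Like \cite{GPS,LP}, we measure the phase by the isochron map. Our result holds in the whole oscillating regime, including $\sigma=0$. It also covers initial data that are macroscopically attracted by the unstable equilibrium, and for this reason it identifies the limit of the invariant laws.

Section 2 introduces the model and its planar reduction. Section 3 gives the phase diagram of the macroscopic equation. The results for the finite system are stated in Section 4 and proved in the Appendix.

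\section{Microscopic and macroscopic evolutions}

Throughout, $\alpha,\beta>0$ and $\sigma\ge0$ are fixed. We write $\bk{\mu,h}=\int h\dd\mu$, and $d(\mu,\nu)$ for the supremum of $|\bk{\mu-\nu,h}|$ over $1$-Lipschitz functions with $|h|\le1$. This distance metrizes weak convergence. The constant $C$ may change from line to line, but never depends on $N$ or on time.

\subsection{The microscopic model}

The state consists of spins $s_i\in\{-1,1\}$ and fields $\lambda_i\in\R$, $i=1,\dots,N$. The spin $s_i$ flips at rate $1+s_i\tanh\lambda_i$, and
\[
\dd\lambda_i=-\alpha\lambda_i\dd t+\sigma\dd B_i-\beta\dd m_N,\qquad m_N=\frac1N\sum_i s_i .
\]
The $B_i$ are Brownian motions, and the flips are obtained by thinning Poisson random measures. These noises are independent of each other and of the initial state. Let $P^N_t$ be the empirical measure of the pairs $(s_i(t),\lambda_i(t))$.

Denote by $S_t$ the Ornstein-Uhlenbeck semigroup with generator $\mathcal L=\frac{\sigma^2}2\partial_x^2-\alpha x\partial_x$. Its invariant law is $\gamma=N(0,\sigma^2/2\alpha)$, which is $\delta_0$ if $\sigma=0$. For a probability $\rho$ on $\R$ and $z=(m,u)\in\R^2$, put
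\[
\ell(z)=\beta(u-m),\qquad G_\rho(\ell)=\bk{\rho,\tanh(\ell+\cdot)},\qquad
b_\rho(z)=\big(-2m-2G_\rho(\ell(z)),\ \alpha(m-u)\big).
\]
We abbreviate $G=G_\gamma$ and $b=b_\gamma$, and call $\varphi_t$ the flow of $b$. The fields $b_\rho$ are smooth and globally Lipschitz, uniformly in $\rho$. They leave the squares $[-R,R]^2$, $R\ge1$, forward invariant, and
\begin{equation}\label{C1}
\sup_z\big(|b_\rho(z)-b_{\rho'}(z)|+\|Db_\rho(z)-Db_{\rho'}(z)\|\big)\le C\,d(\rho,\rho').
\end{equation}

Define $u_N$ by $\dot u_N=\alpha(m_N-u_N)$, $u_N(0)=m_N(0)$. Set $z_N=(m_N,u_N)\in[-1,1]^2$ and $\ell_N=\ell(z_N)$. Then $\dd\ell_N=-\alpha\ell_N\dd t-\beta\dd m_N$, so that
\begin{equation}\label{split}
\lambda_i=X_i+\ell_N,\qquad \dd X_i=-\alpha X_i\dd t+\sigma\dd B_i,\qquad X_i(0)=\lambda_i(0),\qquad |\ell_N|\le2\beta .
\end{equation}
The $X_i$ do not feel the spins. Let $\rho^N_t$ be their empirical measure. Since $s_i$ has drift $-2(s_i+\tanh\lambda_i)$,
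\begin{equation}\label{micro}
\dd z_N=b_{\rho^N_t}(z_N)\dd t+(\dd M,0),\qquad
\dd\bk{M}_t=\frac{4a_N(t)}N\dd t,\qquad a_N(t)=\bk{P^N_t,1+s\tanh\lambda},
\end{equation}
where $M$ is a martingale with jumps $\pm2/N$.

\subsection{The macroscopic equation}

The limit of $P^N_t$ found in \cite{DFR} is the law $P_t$ of the nonlinear process
\begin{equation}\label{proc}
\left\{\begin{aligned}
&\Sigma_t\to-\Sigma_t\quad\text{at rate }1+\Sigma_t\tanh\Lambda_t,\\
&\dd\Lambda_t=\big(-\alpha\Lambda_t+2\beta\bk{P_t,s+\tanh\lambda}\big)\dd t+\sigma\dd B_t .
\end{aligned}\right.
\end{equation}
Fix $v\in\R$; we take $v=0$ unless otherwise stated. Let $X$ solve $\dd X=-\alpha X\dd t+\sigma\dd B$ with $X_0=\Lambda_0-v$, and let $\rho_t$ be the law of $X_t$. Comparison with a stationary solution $Y$ driven by the same $B$ gives
\begin{equation}\label{rhot}
d(\rho_t,\gamma)\le\E\min\big(2,e^{-\alpha t}|X_0-Y_0|\big)\longrightarrow0 .
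\end{equation}

\begin{lemma}
For every $P_0$, equation \eqref{proc} has a unique solution in law. It satisfies $\Lambda_t=X_t+\ell(z(t))$ and $\E\Sigma_t=m(t)$, where $z=(m,u)$ solves
\begin{equation}\label{macro}
\dot z=b_{\rho_t}(z),\qquad z(0)=(\E\Sigma_0,\ \E\Sigma_0+v/\beta).
\end{equation}
\end{lemma}

\begin{proof}
Given a solution, put $m=\E\Sigma$ and define $u$ by $\dot u=\alpha(m-u)$, with the stated initial value. We have $\dot m=-2\bk{P_t,s+\tanh\lambda}$. The function $\ell=\beta(u-m)$ satisfies $\dot\ell=-\alpha\ell-\beta\dot m$ and $\ell(0)=v$. Hence $\Lambda-\ell=X$, and \eqref{macro} follows.

Conversely, \eqref{macro} has a unique solution. Put $\Lambda=X+\ell(z)$ and let $\Sigma$ flip at the prescribed rate. Then $\E\Sigma_t$ and $m(t)$ solve the same linear equation, so they coincide and \eqref{proc} holds.
\end{proof}

The whole law can be recovered from $z$. For $h\in C_b^\infty(\R)$, It\^o's formula for $r\mapsto e^{-2(t-r)}\Sigma_rS_{t-r}h(X_r)$ gives
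\begin{equation}\label{duhamel}
\E[\Sigma_th(X_t)]=e^{-2t}\E[\Sigma_0S_th(X_0)]-2\int_0^te^{-2r}\big\langle\rho_{t-r},\tanh\big(\ell(z(t-r))+\cdot\big)S_rh\big\rangle\dd r .
\end{equation}
Let $w:(-\infty,0]\to\R$ be continuous and let $Y$ be a stationary Ornstein-Uhlenbeck process. Consider a spin $\Sigma$ driven since time $-\infty$ by the field $w(t)+Y_t$. It is well defined, because the flip dynamics amounts to resampling the spin at rate $2$ with mean $-\tanh\lambda$. Call $\mathcal P[w]$ the law of $(\Sigma_0,w(0)+Y_0)$. It is determined by $Y_0\sim\gamma$ and
\begin{equation}\label{Pw}
\E[\Sigma_0h(Y_0)]=-2\int_0^\infty e^{-2r}\bk{\gamma,\tanh(w(-r)+\cdot)S_rh}\dd r ,
\end{equation}
so it is continuous in $w$ for locally uniform convergence. From \eqref{rhot}, \eqref{duhamel} and \eqref{Pw} we obtain, whenever $t_n\to\infty$,
\begin{equation}\label{recon}
\ell(z(t_n+\cdot))\to w\ \text{ locally uniformly on }(-\infty,0]\quad\Longrightarrow\quad P_{t_n}\to\mathcal P[w].
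\end{equation}

Every bounded solution $z=(m,u):\R\to\R^2$ of $\dot z=b(z)$ yields a solution $t\mapsto\mathcal P[\ell(z(t+\cdot))]$ of \eqref{proc}. Indeed, by \eqref{Pw} the mean spin is the unique bounded solution $y$ of $\dot y=-2y-2G(\ell(z(t)))$, which is $m$. In particular, $P_*:=\mathcal P[0]$ is stationary.

\section{The case with noise}

Note that \eqref{betac} reads $\beta_c=(2+\alpha)/(2G'(0))$.

\begin{theorem}\label{th:macro}
Let $\alpha,\beta>0$ and $\sigma\ge0$.
\begin{itemize}
\item[(i)] If $\beta\le\beta_c$, then $P_t\to P_*$ for every $P_0$.
\item[(ii)] If $\beta>\beta_c$, then \eqref{proc} has a nonconstant periodic solution $(Q_t)_{t\in\R}$. For every $P_0$, either $P_t\to P_*$, in which case we call $P_0$ \emph{exceptional}, or $\inf_\theta d(P_t,Q_\theta)\to0$. If $P_0$ is not exceptional and $\bk{P_0,\log(1+|\lambda|)}<\infty$, then $d(P_t,Q_{\theta_0+t})\to0$ for some $\theta_0$.
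\item[(iii)] Let $\beta>\beta_c$. For each probability $\rho$ on $\R$ there is a point $(m_\rho,v_\rho)\in\R^2$ with the following property. A law $P_0$ whose $\lambda$-marginal is $\rho$ translated by $v$ is exceptional if and only if $(\bk{P_0,s},v)=(m_\rho,v_\rho)$. If $\rho$ is symmetric, this point is $(0,0)$.
\end{itemize}
In particular, $P_*$ is the only stationary solution, and $Q$ is the only nonconstant periodic solution up to time shifts.
\end{theorem}

Taking $\sigma=0$ and $\rho=\delta_0$ gives back \cite[Theorem 3.1]{DFR}.

\subsection*{Analysis of the attractors}

We begin with the autonomous system. The computation in the next proof is a variant of the classical one of Levinson and Smith \cite{LS}. We include it because we need the cycle to be hyperbolic.

\begin{lemma}\label{planar}
If $\beta\le\beta_c$, the origin is globally asymptotically stable for $\dot z=b(z)$. If $\beta>\beta_c$, both eigenvalues of $Db(0)$ have positive real part, and there is a stable hyperbolic periodic orbit $\Gamma$ with basin $\R^2\setminus\{0\}$.
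\end{lemma}

\begin{proof}
Along solutions, $\dot\ell=2\beta u-(2+\alpha)\ell+2\beta G(\ell)$ and $\beta\dot u=-\alpha\ell$. Thus $z\mapsto(\ell,\dot\ell)$ is a diffeomorphism of the plane, and
\[
\ddot\ell+f(\ell)\dot\ell+2\alpha\ell=0,\qquad f=2+\alpha-2\beta G'.
\]
The function $f$ is even and tends to $2+\alpha$ at infinity. It is strictly increasing on $[0,\infty)$. This is clear for $\sigma=0$. For $\sigma>0$, let $g$ be the density of $\gamma$; then, for $\ell>0$,
\[
G''(\ell)=\int_0^\infty\tanh''(x)\,\big[g(\ell-x)-g(\ell+x)\big]\dd x<0 .
\]

\emph{Case $\beta\le\beta_c$.} Here $f(\ell)>0$ for $\ell\ne0$. The function $\dot\ell^2+2\alpha\ell^2$ has derivative $-2f(\ell)\dot\ell^2\le0$. If this derivative vanishes identically along an orbit, then $\ell^2$ is constant, and so $\ell\equiv0$. LaSalle's principle applies.

\emph{Case $\beta>\beta_c$.} The linearization at the origin has trace $-f(0)>0$ and determinant $2\alpha>0$. The origin is the only fixed point and forward orbits are bounded. By the Poincar\'e-Bendixson theorem, every other orbit tends to a periodic one.

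Let $\pm\ell^*$ be the two zeros of $f$, and put $V=\dot\ell^2+2\alpha(\ell^2-\ell^{*2})$. Then
\[
\dot V=-2f(\ell)\dot\ell^2=-2f(\ell)V+\psi,\qquad\psi=4\alpha f(\ell)(\ell^2-\ell^{*2})\ge0,
\]
and $\psi=0$ only when $|\ell|=\ell^*$. On a periodic orbit of period $T$, set $I=\int_0^Tf(\ell(t))\dd t$. For every $t$,
\[
(e^{2I}-1)V(t)=\int_t^{t+T}\exp\Big(2\int_t^rf(\ell(r'))\dd r'\Big)\psi(r)\dd r>0 .
\]
If $I\le0$, this forces $V<0$ along the orbit. Then $|\ell|<\ell^*$, so $\dot V\ge0$ and $\dot V\not\equiv0$, which contradicts periodicity. Hence $I>0$, and the nontrivial Floquet multiplier $e^{-I}$ is less than one.

Every periodic orbit is therefore stable and hyperbolic. The basins of these orbits are open and partition the connected set $\R^2\setminus\{0\}$, so there is exactly one such orbit.
\end{proof}

For $\beta>\beta_c$, let $q(\theta)$, $\theta\in\R/T\mathbb Z$, be the periodic solution, with minimal period $T$, and define
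\[
Q_\theta=\mathcal P[\ell(q(\theta+\cdot))].
\]
The means of $s$ and $\lambda$ under $Q_\theta$ determine $q(\theta)$. Hence $\theta\mapsto Q_\theta$ is a homeomorphism onto its image, which does not contain $P_*$.

We use the isochron theorem (\cite{Gu}; see \cite[Theorem 2.1]{GPS}): for a $C^k$ vector field, the asymptotic phase of a stable hyperbolic cycle is a $C^k$ function on the basin. It provides a smooth map $\Theta:\R^2\setminus\{0\}\to\R/T\mathbb Z$ with
\[
\Theta(q(\theta))=\theta,\qquad b\cdot\nabla\Theta=1 .
\]

We next treat perturbed orbits, following a standard argument for pseudo-trajectories \cite{Be}. For a c\`adl\`ag path $z$ on an interval $I$, put
\[
\Delta(z,I)=\sup\Big\{\Big|z(t')-z(t)-\int_t^{t'}b(z(r))\dd r\Big|:\ t,t'\in I,\ |t-t'|\le1\Big\}.
\]
By Gronwall's lemma, applied forward or backward in time,
\begin{equation}\label{gronwall}
|z(t')-\varphi_{t'-t}(z(t))|\le C_L\,\Delta(z,I)\qquad\text{for }t,t'\in I,\ |t-t'|\le L .
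\end{equation}

\begin{lemma}\label{pseudo}
Let $\mathcal A=\{0\}$ if $\beta\le\beta_c$, and $\mathcal A=\Gamma$ otherwise. Let $K$ be a compact subset of the basin of $\mathcal A$, and let $\delta>0$. There are $L,\varepsilon>0$ such that $z(t_0)\in K$ and $\Delta(z,[t_0,t_1])\le\varepsilon$ imply $\dist(z(t),\mathcal A)\le\delta$ for all $t\in[t_0+L,t_1]$.
\end{lemma}

\begin{proof}
Decreasing $\delta$ and enlarging $K$, we may assume that $K$ contains the closed $\delta$-neighborhood of $\mathcal A$. By asymptotic stability there is $L$ such that $\varphi_t(K)$ is within $\delta/2$ of $\mathcal A$ for all $t\ge L$. Take $\varepsilon=\delta/(2C_{2L})$, and apply \eqref{gronwall} successively at $t_0,t_0+L,t_0+2L,\dots$
\end{proof}

It remains to understand the motion near the unstable origin. For $\beta>\beta_c$, choose a scalar product on $\R^2$ and $\kappa>0$ such that $(z,Db(0)z)\ge2\kappa|z|^2$. From now on $|\cdot|$ is the associated norm. By \eqref{C1} there are $r_0,\delta_0>0$ such that, if $d(\rho,\gamma)\le\delta_0$, then $|b_\rho(0)|\le\kappa r_0/2$ and
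\begin{equation}\label{repel}
(z-z',\,b_\rho(z)-b_\rho(z'))\ge\kappa|z-z'|^2\qquad\text{for }|z|,|z'|\le r_0 .
\end{equation}
Suppose that a continuous path $(\rho_t)$ stays within $\delta_0$ of $\gamma$ on $[t_0,t_1]$. Let $z^*$ solve $\dot z^*=b_{\rho_t}(z^*)$ with terminal value $z^*(t_1)=0$. By \eqref{repel} with $z'=0$, the norm of $z^*$ decreases in reverse time whenever $\kappa^{-1}|b_{\rho_t}(0)|<|z^*|\le r_0$. Therefore
\begin{equation}\label{back}
|z^*(t)|\le\kappa^{-1}\sup_{r\in[t,t_1]}|b_{\rho_r}(0)|\le r_0/2,\qquad t\in[t_0,t_1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:macro}]
Every solution $z$ of $\dot z=b_{\rho_t}(z)$ is bounded. By \eqref{C1} and \eqref{rhot}, it satisfies $\Delta(z,[t,\infty))\to0$. If $\beta\le\beta_c$, Lemma \ref{pseudo} gives $z(t)\to0$, and (i) follows from \eqref{recon}.

Let $\beta>\beta_c$, and choose $t_0$ such that $d(\rho_t,\gamma)\le\delta_0$ for $t\ge t_0$. Let $t_1\to\infty$ in \eqref{back}, along a subsequence for which the values at $t_0$ converge. We obtain a solution $z^*$ with $|z^*|\le r_0/2$ on $[t_0,\infty)$ and $z^*(t)\to0$, and we extend it back to time $0$. It depends only on $\rho_0$. If $\rho_0$ is symmetric, then $b_{\rho_t}(0)=0$ for all $t$, and $z^*\equiv0$.

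Let $z$ be any other solution. The difference $z-z^*$ never vanishes, and by \eqref{repel} it grows exponentially as long as $t\ge t_0$ and $|z(t)|\le r_0$. Hence $|z(t)|>r_0$ at arbitrarily large times, and Lemma \ref{pseudo} gives $\dist(z(t),\Gamma)\to0$. Along any sequence $t_n\to\infty$ with $\Theta(z(t_n))\to\theta$, \eqref{gronwall} shows that $z(t_n+\cdot)\to q(\theta+\cdot)$ locally uniformly. By \eqref{recon},
\[
d\big(P_t,Q_{\Theta(z(t))}\big)\to0 .
\]
If instead $z=z^*$, then \eqref{recon} gives $P_t\to P_*$. This proves the dichotomy in (ii). It also proves (iii): take $\rho_0=\rho$ and compare $z^*(0)$ with the initial value in \eqref{macro}.

Finally, near $\Gamma$ we have $\frac{\mathrm d}{\mathrm dt}\Theta(z(t))=1+O(d(\rho_t,\gamma))$. Since $\min(2,y)\le3y/(1+y)$,
\begin{equation}\label{logint}
\int_t^\infty\min(2,e^{-\alpha r}|x|)\dd r\le\frac3\alpha\log\big(1+e^{-\alpha t}|x|\big).
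\end{equation}
Under the logarithmic moment condition, the bound \eqref{rhot} is thus integrable in time, and $\Theta(z(t))-t$ converges to some $\theta_0$.
\end{proof}

\begin{rem}
The threshold $\beta_c$ increases strictly with $\sigma$, from $1+\alpha/2$ to infinity. For each $\beta>1+\alpha/2$ there is therefore a unique $\sigma_c$ such that oscillations occur exactly when $\sigma<\sigma_c$. For $\alpha=3$, the bounds $1-\sigma^2/(2\alpha)\le G'(0)\le2\sqrt\alpha/(\sigma\sqrt\pi)$ give $2.5<\beta_c<2.51$ at $\sigma=0.1$, and $\beta_c>12$ at $\sigma=10$. This explains the four simulations in \cite[Section 4]{DFR}.
\end{rem}

\begin{rem}
For $\sigma>0$ the transition is re-entrant in the dissipation. With $x=\log\alpha$,
\[
G'(0)=\sqrt{2/\pi}\int_\R\cosh^{-2}\big(\sigma e^{y-x/2}/\sqrt2\,\big)\exp\big(y-e^{2y}/2\big)\dd y .
\]
The integrand is log-concave in $(x,y)$, and marginals of log-concave functions are log-concave \cite{Pr}. Hence $\log\beta_c$ is strictly convex in $\log\alpha$. It diverges both as $\alpha\to0$ and as $\alpha\to\infty$. So, for fixed $\beta$, the system oscillates exactly for $\alpha$ in a possibly empty interval $(\alpha_-,\alpha_+)$, bounded away from $0$ and $\infty$.
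\end{rem}

\section{The finite system and conclusions}

We now let time and $N$ grow together. No independence or symmetry of the initial data is required. We only assume
\begin{equation}\label{H}
\lim_{R\to\infty}\sup_N\E\big\langle P^N_0,\log(1+|\lambda|)\mathbf 1_{|\lambda|>R}\big\rangle=0 .
\end{equation}
For $\beta>\beta_c$, define the phase $\theta_N(t)=\Theta(z_N(t))$, with $\Theta(0):=0$. While $z_N$ is near $\Gamma$, the phase has jumps of order $1/N$, and we lift its increments to $\R$.

\begin{theorem}\label{th:micro}
Assume \eqref{H}, and let $t_N\to\infty$.
\begin{itemize}
\item[(i)] If $\beta\le\beta_c$, then $P^N_{t_N}\to P_*$ in probability.
\item[(ii)] Let $\beta>\beta_c$. Suppose that $t_N/\log N\to\infty$, or that $P_0^N$ converges in probability to a deterministic non-exceptional law. Then, for every $\tau_0>0$,
\begin{equation}\label{close}
\sup_{t\in[t_N,t_N+N\tau_0]}\E\,d\big(P^N_t,Q_{\theta_N(t)}\big)\to0 .
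\end{equation}
Moreover, in law on Skorohod space,
\begin{equation}\label{diff}
\big(\theta_N(t_N+N\tau)-\theta_N(t_N)-N\tau\big)_{\tau\ge0}\Longrightarrow\big(c\tau+\sqrt D\,W_\tau\big)_{\tau\ge0}.
\end{equation}
Here $W$ is a standard Brownian motion, and the constants $c\in\R$ and $D>0$, given in \eqref{cD}, depend only on $\alpha,\beta,\sigma$.
\item[(iii)] If $\beta>\beta_c$ and $t_N/N\to\infty$, then $P^N_{t_N}$ converges in law to $Q_\vartheta$, with $\vartheta$ uniform on $\R/T\mathbb Z$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Assume \eqref{H}, and let $P^N_0\to P_0$ in probability, with $P_0$ deterministic. If $\beta\le\beta_c$, then $\sup_{t\ge0}\E\,d(P^N_t,P_t)\to0$. If $\beta>\beta_c$ and $P_0$ is not exceptional, then
\[
\sup_{t\le t_N}\E\,d(P^N_t,P_t)\to0\quad\text{if and only if}\quad t_N=o(N).
\]
\item[(ii)] Under any sequence of invariant laws of the $N$-spin systems, the empirical measure converges in law to $P_*$ if $\beta\le\beta_c$, and to $Q_\vartheta$ if $\beta>\beta_c$.
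\end{itemize}
\end{corollary}

Thus the threshold \eqref{betac} is the same in either order of the limits $N\to\infty$ and $t\to\infty$. Above it, the finite system reaches the cycle in a time of order at most $\log N$, even from the unstable equilibrium, and forgets its phase in a time of order $N$. The scale $\log N$ cannot be improved. For independent initial data with law $P_*$, Gronwall's lemma applied to \eqref{micro} gives $\E|z_N(t)|\le CN^{-1/2}e^{Ct}$.

The reduction rests on the fact that the two flip rates of a spin have constant sum. It does not apply to the exponential rates mentioned in \cite{DFR}, and we make no claim about that variant.

\appendix
\section{Proof of Theorem \ref{th:micro} and Corollary \ref{cor}}

\subsection{Preliminary estimates}

Let $Y_i$ be stationary Ornstein-Uhlenbeck processes driven by the $B_i$, with initial values independent of each other and of everything else. Let $\gamma^N_t$ be their empirical measure, and let $\eta_t$ be the Wasserstein-1 distance between $\gamma^N_t$ and $\gamma$. Put
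\[
e_t=\frac1N\sum_i\min\big(2,e^{-\alpha t}|\lambda_i(0)-Y_i(0)|\big).
\]
Then $d(\rho^N_t,\gamma^N_t)\le e_t$ and $d(\rho_t^N,\gamma)\le e_t+\eta_t$. The function $e_t$ is nonincreasing, and by \eqref{logint} and \eqref{H},
\begin{equation}\label{e}
\lim_{t\to\infty}\sup_N\E\Big[e_t+\int_t^\infty e_r\dd r\Big]=0 .
\end{equation}

Write $\eta_t=\int|F_N-F|\dd x$ in terms of distribution functions. The Marcinkiewicz-Zygmund inequality gives $\|F_N(x)-F(x)\|_8\le CN^{-1/2}[F(x)(1-F(x))]^{1/8}$, which is integrable in $x$. Also, $|\eta_r-\eta_t|\le N^{-1}\sum_i|Y_i(r)-Y_i(t)|$. The number of flips in a unit of time is dominated by a Poisson variable of mean $2N$. By the Minkowski and Burkholder inequalities,
\begin{equation}\label{moments}
\Big\|\sup_{r\in[t,t+1/N]}\eta_r\Big\|_8+\Big\|\sup_{r\in[t,t+1]}|M(r)-M(t)|\Big\|_8\le CN^{-1/2}.
\end{equation}
Let $t_N\to\infty$ and $I_N=[t_N,t_N+N^2]$. A union bound over $N^3$ intervals, with \eqref{C1}, \eqref{micro} and \eqref{e}, yields
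\begin{equation}\label{good}
\sup_{t\in I_N}(\eta_t+e_t)+\Delta(z_N,I_N)\to0\quad\text{in probability.}
\end{equation}

The computation leading to \eqref{duhamel} gives, for $h\in C_b^\infty$,
\begin{multline}\label{duhamelN}
\frac1N\sum_is_i(t)h(X_i(t))=\frac{e^{-2t}}N\sum_is_i(0)S_th(X_i(0))\\
-2\int_0^te^{-2r}\big\langle\rho^N_{t-r},\tanh(\ell_N(t-r)+\cdot)S_rh\big\rangle\dd r+R_t .
\end{multline}
The remainder is an average of $N$ orthogonal stochastic integrals with bounded variances, so $\E R_t^2\le C_h/N$. We draw two consequences.

\medskip\noindent
\textbf{(F)} \emph{If $P^N_0\to P_0$ in probability, then for every $L$ we have $\sup_{t\le L}|z_N(t)-z(t)|\to0$ in probability and $\sup_{t\le L}\E\,d(P^N_t,P_t)\to0$.}

Given the initial state, the $X_i$ are independent. Hence $\rho^N_{t_N}\to\rho_t$ in probability whenever $t_N\to t$. The first claim follows from \eqref{C1}, \eqref{micro} and Gronwall's lemma. The second follows by comparing \eqref{duhamelN} with \eqref{duhamel} along such sequences. (Compare \cite[Theorem 2.1]{DFR}.)

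\medskip\noindent
\textbf{(L)} \emph{Let $t_N\to\infty$. If $z_N(t_N)\to0$, then $P^N_{t_N}\to P_*$. If $\beta>\beta_c$ and $\dist(z_N(t_N),\Gamma)\to0$, then $d(P^N_{t_N},Q_{\theta_N(t_N)})\to0$. All limits are in probability.}

By \eqref{good} and \eqref{gronwall}, $z_N(t_N-r)-\varphi_{-r}(z_N(t_N))\to0$ and $\rho^N_{t_N-r}\to\gamma$, locally uniformly in $r\ge0$. Pass to a subsequence along which these limits, and $R_{t_N}\to0$ for a countable convergence-determining family of functions $h$, hold almost surely. Then compare \eqref{duhamelN} with \eqref{Pw}, as in the proof of Theorem \ref{th:macro}.

\medskip
If $\beta\le\beta_c$, apply Lemma \ref{pseudo} with $K=[-1,1]^2$ from time $t_N-\min(t_N/2,N)$. By \eqref{good}, $z_N(t_N)\to0$, and (L) proves Theorem \ref{th:micro}(i). Until Section A.4 we assume $\beta>\beta_c$.

\subsection{Escape from the fixed point}

\begin{lemma}\label{escape}
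Under the hypotheses of Theorem \ref{th:micro}(ii), $\sup_{t\in[t_N,t_N+N^2/2]}\dist(z_N(t),\Gamma)\to0$ in probability.
\end{lemma}

\begin{proof}
Suppose first that $t_N/\log N\to\infty$, and put $t_0=t_N-\min(t_N/2,N)$. Let $\mathcal E$ be the $\sigma$-field generated by the initial data and the entire Brownian paths. The Poisson measures are independent of $\mathcal E$, so \eqref{micro} remains valid when $\mathcal E$ is added to the filtration.

By \eqref{good}, we may work on the $\mathcal E$-measurable event that $d(\rho^N_t,\gamma)\le\delta_0$ on $[t_0,t_0+N]$. Decreasing $\delta_0$, we have on this interval
\[
a_N(t)\ge\min_{|\ell|\le2\beta}\big\langle\gamma,1-|\tanh(\ell+\cdot)|\big\rangle-\delta_0>0 .
\]
Let $z^*$ be the solution in \eqref{back} for the path $\rho^N$, with $t_1=t_0+N$. It is $\mathcal E$-measurable. Let $\zeta$ be the first time after $t_0$ at which $|z_N|\ge r_0$, capped at $t_1$, and put $V=|z_N-z^*|^2$.

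Before $\zeta$, \eqref{micro} and \eqref{repel} show that the drift of $V$ is at least $2\kappa V+c_1/N$, for a constant $c_1>0$. The jumps of $V$ have total rate at most $2N$ and size at most $C(\sqrt V/N+N^{-2})$. For fixed $J\ge1$ and large $N$, this size is less than $(V+J/N)/2$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the drift of $\log(V+J/N)$ is at least
\[
\frac{2\kappa V+c_1/N}{V+J/N}-C\,\frac{V/N+N^{-3}}{(V+J/N)^2}
\ \ge\ \frac{(2\kappa-C/J)V+c_1/N-C/(JN^2)}{V+J/N}.
\]
Fix $J\ge C/\kappa$. For large $N$ the right-hand side is bounded below by a positive constant. As $V$ is bounded, optional stopping gives $\E[\zeta-t_0\mid\mathcal E]\le C\log N$.

With probability tending to one we thus have $\zeta\le(t_0+t_N)/2$ and $|z_N(\zeta)|\ge r_0$. We conclude by \eqref{good} and Lemma \ref{pseudo}, with $K=[-1,1]^2\cap\{|z|\ge r_0\}$.

Suppose now that $P^N_0$ converges to a non-exceptional law. By the first case, passing to subsequences, we may assume $t_N\le N$. By (F), there are times $t_N'\to\infty$, with $t'_N\le t_N/2$, such that $z_N(t'_N)-z(t'_N)\to0$ in probability. Since $z(t)$ approaches $\Gamma$, Lemma \ref{pseudo} applies from time $t_N'$.
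\end{proof}

Applying (L) along arbitrary sequences in $[t_N,t_N+N\tau_0]$ now proves \eqref{close}.

\subsection{Diffusion of the phase}

The fluctuations of $\gamma^N_t$ contribute a term of order $N^{-1/2}$ to the drift of the phase, which is too large on the time scale $N$. We remove it by a corrector, following the perturbed test function method \cite{PSV}.

\medskip\noindent
\emph{Step 1: the corrector.} There is a bounded, open, forward invariant neighborhood $U$ of $\Gamma$, with $0\notin\overline U$, on which
\begin{equation}\label{flow}
\|D^j\varphi_t\|\le Ce^{j\alpha t/4},\qquad j=1,2,3,\quad t\ge0 .
\end{equation}
Indeed, by Floquet theory $D\varphi_t$ is bounded on $\Gamma$ uniformly in $t\ge0$. So $\|D\varphi_{t_1}\|<e^{\alpha t_1/4}$ on $\Gamma$ for some $t_1$, and hence on a small forward invariant neighborhood. The chain rule gives the case $j=1$. For $j=2,3$, variation of constants gives inductively $\|D^j\varphi_t\|\le C\int_0^te^{\alpha(t-r)/4}e^{j\alpha r/4}\dd r$.

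Put $p=\partial_m\Theta$ and $k(z,x)=\tanh(\ell(z)+x)-G(\ell(z))$. For $z\in U$, define
\[
\chi(z,x)=-2\int_0^\infty p(\varphi_t(z))\,S_t\big[k(\varphi_t(z),\cdot)\big](x)\dd t .
\]
Let $g$ be $k(z,\cdot)$ or one of its $z$-derivatives. Then $\bk{\gamma,g}=0$ and $g$ has bounded derivatives. Hence $|S_tg(x)|\le Ce^{-\alpha t}(1+|x|)$, and the first two $x$-derivatives of $S_tg$ are $O(e^{-\alpha t})$. By \eqref{flow}, we may differentiate three times in $z$ under the integral.

It follows that $\chi$ and its $z$-derivatives up to order three have mean zero under $\gamma$, and have bounded first and second $x$-derivatives. In particular, their averages under $\gamma^N_t$ are $O(\eta_t)$, uniformly on $U$. Applying $b\cdot\nabla_z+\mathcal L$ to the integrand is the same as differentiating it in $t$, so
\begin{equation}\label{poisson}
(b\cdot\nabla_z+\mathcal L)\chi=2pk .
\end{equation}

Put $a(\theta)=\bk{Q_\theta,1+s\tanh\lambda}>0$ and $H(z)=\bk{\gamma,k(z,\cdot)\,\partial_m\chi(z,\cdot)}$. The constants of the theorem are
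\begin{equation}\label{cD}
\begin{aligned}
c&=\frac2T\int_0^T\big[a(\theta)\,\partial_mp(q(\theta))-H(q(\theta))\big]\dd\theta,\\
D&=\frac1T\int_0^T\big[4a(\theta)\,p(q(\theta))^2+\sigma^2\bk{\gamma,(\partial_x\chi(q(\theta),\cdot))^2}\big]\dd\theta .
\end{aligned}
\end{equation}
At a point of $\Gamma$ where $u$ is maximal, $b\cdot\nabla\Theta=1$ reads $p\,\dot m=1$. So $p$ does not vanish identically on $\Gamma$, and $D>0$.

\medskip\noindent
\emph{Step 2: It\^o's formula.} Fix $\delta_1>0$ such that $U$ contains the $2\delta_1$-neighborhood of $\Gamma$. Stop the process at the first time after $t_N$ at which $\dist(z_N,\Gamma)\ge\delta_1$ or $\eta_t\ge1$. By Lemma \ref{escape} and \eqref{good}, with probability tending to one this does not happen before $t_N+N\tau_0$. Set
\[
\Psi_t=\theta_N(t)+\bk{\gamma^N_t,\chi(z_N(t),\cdot)},\qquad
H_N(t,z)=N\bk{\gamma^N_t,k(z,\cdot)}\bk{\gamma^N_t,\partial_m\chi(z,\cdot)} .
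\]
The drift of $z_N$ is $b(z_N)+\big(-2\bk{\gamma^N_t,k(z_N,\cdot)}+O(e_t),\,0\big)$. The process $z_N$ has finite variation and the $Y_i$ are continuous, so they have no covariation. By \eqref{poisson}, the terms $\pm2p\bk{\gamma^N_t,k}$ in the drift of $\Psi$ cancel. Expanding the jumps to second order, we get
\begin{equation}\label{ito}
\dd\Psi_t=\dd t+\frac2N\big[a_N(t)\,\partial_mp(z_N)-H_N(t,z_N)\big]\dd t+O\Big(e_t+\frac{\eta_t}N+\frac1{N^2}\Big)\dd t+\dd\mathcal M_t .
\end{equation}
Here $\mathcal M$ is a martingale with jumps $O(1/N)$. Its continuous part is $\frac\sigma N\sum_i\int\partial_x\chi(z_N,Y_i)\dd B_i$, and
\begin{equation}\label{bracket}
\dd\bk{\mathcal M}_t=\frac1N\Big[4a_N(t)\,p(z_N)^2+\sigma^2\bk{\gamma,(\partial_x\chi(z_N,\cdot))^2}+O\Big(\eta_t+\frac1N\Big)\Big]\dd t .
\end{equation}
By \eqref{e} and \eqref{good}, the error terms integrate to $o(1)$ in probability over $[t_N,t_N+N\tau_0]$. Likewise $\Psi-\theta_N=O(\eta_t)$ tends to zero uniformly on this interval.

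\medskip\noindent
\emph{Step 3: averaging.} By \eqref{close}, we may replace $a_N(t)$ by $a(\theta_N(t))$ in the time integrals of \eqref{ito} and \eqref{bracket}. Fix a multiple $L$ of $T$, and cut $[t_N,t_N+N\tau_0]$ into blocks $[t,t+L]$. By Lemma \ref{escape}, \eqref{good} and \eqref{gronwall},
\begin{equation}\label{block}
\max_{\text{blocks}}\ \sup_{r\le L}\big|z_N(t+r)-q(\theta_N(t)+r)\big|\to0\quad\text{in probability.}
\end{equation}
Hence, for every continuous function $g$ on $U$ and every $\tau\le\tau_0$,
\begin{equation}\label{avg}
\frac1N\int_{t_N}^{t_N+N\tau}g(z_N(t))\dd t\to\frac\tau T\int_0^Tg(q(\theta))\dd\theta\quad\text{in probability.}
\end{equation}
This handles all terms except $H_N$. We claim that
\begin{equation}\label{claim}
\frac1N\int_{t_N}^{t_N+N\tau}\big[H_N(t,z_N(t))-H(z_N(t))\big]\dd t\to0\quad\text{in probability.}
\end{equation}
For $\sigma=0$ the integrand vanishes, so let $\sigma>0$. The $Y_i(t)$ are independent with law $\gamma$, so $\E H_N(t,z)=H(z)$ for fixed $z$. Moreover, $|H_N|+|\nabla_zH_N|\le CN\eta_t^2$ on $U$, and $\|N\eta_t^2\|_2\le C$ by \eqref{moments}. By \eqref{block}, the expression in \eqref{claim} is therefore, up to $o(1)$ in probability, equal to $\frac LN\sum_{\text{blocks}}Z_t(\theta_N(t))$, where
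\[
Z_t(\theta)=\frac1L\int_0^L\big[H_N(t+r,q(\theta+r))-H(q(\theta+r))\big]\dd r .
\]

The stationary process $(Y_1,\dots,Y_N)$ has spectral gap $\alpha$ for every $N$. For fixed $\theta$, the covariance of the integrand at times $r$ and $r'$ is thus at most $Ce^{-\alpha|r-r'|}$, and $\E Z_t(\theta)^2\le C/L$. The Lipschitz constant of $Z_t$ in $\theta$ has bounded expectation. Using a grid of mesh $L^{-1/4}$ on $\R/T\mathbb Z$, we obtain
\[
\E\sup_\theta|Z_t(\theta)|\le CL^{-1/4},
\]
with $C$ independent of $L$. Letting $N\to\infty$ and then $L\to\infty$ proves \eqref{claim}.

The limits \eqref{avg} and \eqref{claim} are uniform in $\tau\le\tau_0$. Indeed, the integrands have bounded second moments, so by the Cauchy-Schwarz inequality the integrals have tight $\frac12$-H\"older norms in $\tau$.

\medskip\noindent
\emph{Step 4: conclusion.} Integrated from $t_N$ to $t_N+N\tau$, the drift in \eqref{ito} equals $N\tau+c\tau+o(1)$, uniformly in $\tau\le\tau_0$. The bracket \eqref{bracket} tends to $D\tau$ in probability. Martingales started at zero, with uniformly vanishing jumps and with continuous brackets converging to $D\tau$, converge in law to $\sqrt D\,W$ \cite[Theorem 7.1.4]{EK}. This proves \eqref{diff}.

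The same argument applies after conditioning on events determined by time $t_N$ whose probabilities are bounded away from zero. Such a conditioning preserves the martingale property, the bracket, and convergence in probability. Hence, for fixed $\tau$, the conditional characteristic function of the increment in \eqref{diff}, given the past at time $t_N$, converges in $L^1$ to that of $N(c\tau,D\tau)$.

Now let $t_N/N\to\infty$, and apply this from time $t_N-N\tau$. For every integer $j\neq0$,
\[
\limsup_{N\to\infty}\big|\E\,e^{2\pi ij\theta_N(t_N)/T}\big|\le e^{-2\pi^2j^2D\tau/T^2}.
\]
Since $\tau$ is arbitrary, $\theta_N(t_N)$ is asymptotically uniform. Together with \eqref{close}, this proves Theorem \ref{th:micro}(iii). \qed

\subsection{Proof of Corollary \ref{cor}}

For (i), it is enough to study $\E\,d(P^N_{t_N},P_{t_N})$ along arbitrary sequences $t_N$ and their subsequences. Bounded sequences are covered by (F), so let $t_N\to\infty$. If $\beta\le\beta_c$, both measures tend to $P_*$.

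Let $\beta>\beta_c$ and $t_N/N\to\tau\in[0,\infty)$. By \eqref{H} and Fatou's lemma, $P_0$ has a logarithmic moment, so $\Theta(z(t))-t\to\theta_0$. By (F), we can choose $t'_N\to\infty$, with $t_N'\le t_N$ and $t'_N=o(N)$, so slowly that $\theta_N(t_N')-t_N'\to\theta_0$ in probability. Applying \eqref{diff} from time $t_N'$ gives
\[
\theta_N(t_N)-t_N\Longrightarrow\theta_0+c\tau+\sqrt D\,W_\tau\pmod T .
\]
By \eqref{close} and Theorem \ref{th:macro},
\[
\E\,d(P^N_{t_N},P_{t_N})=\E\,d\big(Q_{\theta_N(t_N)},Q_{\theta_0+t_N}\big)+o(1).
\]
Recall that $\theta\mapsto Q_\theta$ is a homeomorphism from the circle onto its image, and that $D>0$. The right-hand side therefore tends to zero if $\tau=0$, and stays bounded away from zero if $\tau>0$. This proves (i).

For (ii), \eqref{split} gives $|\lambda_i(t)|\le|X_i(t)|+2\beta$, and the law of $X_i(t)$ tends to $\gamma$. Under an invariant law, $|\lambda_i|$ is therefore stochastically dominated by $|Y_i(0)|+2\beta$, and \eqref{H} holds. Apply Theorem \ref{th:micro} with $t_N=N^2$. \qed

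\end{document}
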